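\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\Form}{Form}
\newcommand{\del}{\setminus}

\begin{document}

\sloppy

\title[The Erd\H os-Stone theorem for finite geometries]{An exact and
quantitative Erd\H os-Stone theorem for finite geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35, 05D10, 11B30}
\keywords{matroids, Erd\H os-Stone Theorem, projective geometries,
critical exponent, polynomial method, Gowers norms}

\begin{abstract}
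Let $H$ be a spanning set of points in $\PG(m-1,q)$ with critical exponent
$c$, and let $\cD(H)$ consist of its intersections with the flats of rank
$m-c+1$. We show that
$$\ex_q(H;n)=\frac{q^n-q^{n-c+1}}{q-1}+\ex_q(\cD(H);n-c+1)$$
once $n$ exceeds a tower of height four in $O_q(m)$. For $q=2$ it suffices
that $n\ge 2^{O_c(m)}$. We also show that a binary geometry of density
$1-2^{1-c}+\epsilon$ contains $H$ once $n\ge2^{O_c(m)}\log(2/\epsilon)$,
which is best possible up to the constant in the exponent. The methods give
towers of height two for $q=2$, and four in general, for the Ramsey numbers
of projective geometries.
\end{abstract}

\maketitle

\section{Introduction}

Take a rank-$(n-c+1)$ flat of $\PG(n-1,q)$ and delete from it a set of points
containing no copy of $\AG(m-c,q)$. What remains still meets every rank-$m$
flat in a set of rank greater than $m-c$. Geelen and Nelson~[\ref{gn}] proved
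that no set with this property is asymptotically smaller. We prove that none
is smaller at all, and we say how large $n$ has to be. Write $T_0(s)=s$ and
$T_i(s)=2^{T_{i-1}(s)}$.

\begin{theorem}[Main Theorem]\label{main}
For each prime power $q$ there is a constant $C$ with the following property.
Let $m>c\ge1$ be integers, and suppose that
\begin{equation}\label{range}
n\ge \begin{cases}2^{C^cm}&\text{if }q=2,\\ T_4(Cm)&\text{if }q>2.\end{cases}
\end{equation}
If $G$ is a set of points in $\PG(n-1,q)$ with
$$|G|<\frac{q^{n-c+1}-1}{q-1}-\ex_q(\AG(m-c,q);\,n-c+1),$$
then some rank-$m$ flat $F$ satisfies $\rank(F\cap G)\le m-c$.
\end{theorem}

Our terminology is that of~[\ref{gn}]. A {\em rank-$k$ flat} of $\PG(n-1,q)$
is a $k$-dimensional subspace of $\bF_q^n$, and a {\em geometry} is a set of
points. A geometry $M$ {\em contains} a geometry $H$ if some injective linear
map on the span of $H$ takes $H$ into $M$. We write $\ex_q(H;n)$ for the
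largest size of a subset of $\PG(n-1,q)$ not containing $H$; for a family of
geometries, every member is excluded. The complement of a rank-$(m-c)$ flat in
$\PG(m-1,q)$ is denoted $\G(m-1,q,c)$, so $\AG(m-1,q)=\G(m-1,q,1)$. The
{\em critical exponent} of a rank-$m$ geometry $H$ is the least $c$ such that
$\G(m-1,q,c)$ contains $H$. We then let $\cD(H)$ be the family of
intersections of $H$ with the rank-$(m-c+1)$ flats of its span. Throughout,
$\log$ is to base $2$, and $C$ denotes a constant that depends only on $q$ and
may change from line to line.

Theorem~\ref{main} is the case $H=\G(m-1,q,c)$ of the following.

\begin{theorem}\label{exact}
If $H$ is a rank-$m$ geometry over $\bF_q$ with critical exponent $c>0$, and
$n$ satisfies~\eqref{range}, then
$$\ex_q(H;n)=|\G(n-1,q,c-1)|+\ex_q(\cD(H);n-c+1).$$
\end{theorem}

Some member of $\cD(H)$ is contained in $\AG(m-c,q)$, so the second term is
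$o(q^n)$. The next result bounds it. Let $R(m,q,c,\epsilon)$ be the least
integer $R$ such that
$$\ex_q(\G(m-1,q,c);n)<(1-q^{1-c}+\epsilon)|\PG(n-1,q)|$$
for all $n\ge R$. The theorem of~[\ref{gn}] is that this number exists.

\begin{theorem}\label{quant}
For all $m>c\ge1$ and $0<\epsilon<1$,
$$R(m,2,c,\epsilon)\le 2^{C^cm}\log(2/\epsilon)\quad\text{and}\quad
R(m,q,c,\epsilon)\le T_2\big((2/\epsilon)^{C^m}\big).$$
\end{theorem}

Thus, for fixed $c$ and $\epsilon$, a subset of $\PG(n-1,2)$ of density
$1-2^{1-c}+\epsilon$ contains $\G(m-1,2,c)$ with $m=\Omega(\log n)$. This
order of magnitude is optimal, whereas the proof in~[\ref{gn}] gives a
$c$-fold iterated logarithm. For graphs, the iterated logarithm of Erd\H os
and Stone was removed by Bollob\'as and Erd\H os~[\ref{be}].

\begin{theorem}[Bollob\'as-Erd\H os Theorem]
For $\chi\ge2$ and $\epsilon>0$, every $n$-vertex graph with at least
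$(1-\frac1{\chi-1}+\epsilon)\frac{n^2}2$ edges contains a complete
$\chi$-partite graph with parts of size $\Omega_{\chi,\epsilon}(\log n)$.
\end{theorem}

Our methods also apply to colourings. Let $R_q(t;r)$ be the least $n$ such
that every $r$-colouring of the points of $\PG(n-1,q)$ has a monochromatic
rank-$t$ flat.

\begin{corollary}\label{ramsey}
For all $r,t\ge2$, we have $R_2(t;r)\le T_2(Crt)$ and
$R_q(t;r)\le T_4(Cr^2t^2)$.
\end{corollary}

\section{Old results}

Bose and Burton~[\ref{bb}] proved Theorem~\ref{exact} for $H=\PG(m-1,q)$ and
all $n\ge m$. For $q=2$ and $n$ sufficiently large, the formula is due to Liu,
Luo, Nelson and Nomoto~[\ref{llnn}], who use higher-order regularity. We follow
them in passing from stability to the exact bound. To our knowledge the
formula is new for $q>2$, and the range~\eqref{range} is new for $q=2$.

The case $c=1$ of the theorem in~[\ref{gn}] is due to Furstenberg and
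Katznelson~[\ref{fur}]. For general $q$, the bounds in~[\ref{gn}] come from
the density Hales-Jewett Theorem and are Ackermann-like; Shelah~[\ref{shelah}]
has recently given primitive recursive bounds for that theorem. When $c=1$,
exponential bounds are known for $q=2$, by Bonin and Qin~[\ref{bq}], and for
$q=3$, by Fox and Pham~[\ref{fp}]. The induction in~[\ref{gn}] turns such a
bound into a tower of height about $c$. For $q\in\{2,3\}$, Frederickson and
Yepremyan~[\ref{fy}] bound $R_q(t;r)$ by a tower of height $(r-1)(t-1)+1$.
Bishnoi and Kucheriya~[\ref{bk}] bound $R_2(t;r)$ by a tower of height about
$2^{t-1}$.

Our binary argument is self-contained. It uses the polynomial method of Croot,
Lev and Pach~[\ref{clp}] to find a higher-dimensional version of the skew
corners of Pratt~[\ref{pratt}]. The two-dimensional case of
Lemma~\ref{skew} is due, up to constants, to Pohoata and
Zakharov~[\ref{pz}]. Iterating a supersaturation bound to obtain subspaces is
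the method of~[\ref{bq}] and~[\ref{fp}].

For general $q$ we follow the outline of Gowers' proof of Szemer\'edi's
Theorem~[\ref{gowers}], which Sanders~[\ref{sanders}] has applied to partition
regularity in the integers. Its main ingredient here is Lemma~\ref{kill},
whose proof is suggested by Brauer's diagonalisation of forms~[\ref{brauer}].
Gowers and Mili\'cevi\'c~[\ref{gm}] and, with quasipolynomial bounds,
Mili\'cevi\'c~[\ref{mil}] have proved global structure theorems for maps of the
kind treated in that lemma, and global inverse theorems for the Gowers norms
in high characteristic. We do not use these. A local statement is enough for
us, but we need it in every characteristic and with explicit dependence on the
order of the norm.

We use one deep theorem. Let $q=p^e$ with $p$ prime. An {\em affine map} is an
additive map plus a constant, so it need only be $\bF_p$-affine. An
{\em additive quadruple} is a solution of $x_1+x_2=x_3+x_4$, and a partial map
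$\phi$ {\em respects} it if $\phi(x_1)+\phi(x_2)=\phi(x_3)+\phi(x_4)$.

\begin{theorem}\label{pfr}
Let $X$ and $Y$ be finite $\bF_p$-spaces, let $\phi$ be a partial map from $X$
to $Y$, and let $\beta,\gamma\in(0,\frac12]$. Suppose that each subset of the
domain of size at least $\beta|X|$ contains at least $\gamma|X|^3$ additive
quadruples respected by $\phi$. Then, after fewer than $\beta|X|$ points are
deleted, the graph of $\phi$ is covered by the graphs of at most $\gamma^{-C}$
affine maps.
\end{theorem}

This is a standard consequence of the polynomial Freiman-Ruzsa Theorem of
Gowers, Green, Manners and Tao~[\ref{ggmt}]: a finite set $\Gamma$ in an
$\bF_p$-space with $|\Gamma+\Gamma|\le K|\Gamma|$ is covered by $(2K)^C$
cosets of a subgroup of size at most $|\Gamma|$. Indeed, by the
Balog-Szemer\'edi-Gowers Theorem (see~[\ref{tv}]), the graph over any subset as
above contains a set $\Gamma$ of size at least $\gamma^C|X|$ with
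$K\le\gamma^{-C}$. As $\Gamma$ is a graph, the covering subgroup meets
$\{0\}\times Y$ in at most $\gamma^{-C}$ points. So $\Gamma$ is covered by
$\gamma^{-C}$ affine graphs, and $\phi$ agrees with an affine map at
$\gamma^C|X|$ points of the subset. Remove these points and repeat.

For $f:V\to[-1,1]$, write $\Delta_yf(x)=f(x)f(x+y)$ and
$\Delta_h=\Delta_{h_1}\cdots\Delta_{h_k}$ for $h\in V^k$. The Gowers norm is
given by $\|f\|_k^{2^k}=\bE_{x,h}\Delta_hf(x)$. We use its basic properties,
such as the Gowers-Cauchy-Schwarz inequality, as found in~[\ref{tv}].

\section{New results}

Let $V=\bF_q^n$. We identify a geometry $M$ with the set of nonzero vectors in
its points, and a {\em subspace} is always an $\bF_q$-subspace. For
$\lambda\in\bF_q^c$ and $x\in V^c$, write $\lambda x=\sum_i\lambda_ix_i$. Let
$t_c(M)$ be the proportion of $x\in V^c$ such that $\lambda x\in M$ for all
$\lambda\ne0$. We first derive Theorems~\ref{main}--\ref{quant} from the
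following result, and then prove it.

\begin{theorem}\label{embed}
Let $m\ge c\ge1$ and $0<\delta\le\frac12$. Suppose that
$n\ge T_2(\delta^{-C^m})$, or that $q=2$ and $n\ge2^{C^cm}\log(1/\delta)$. If
$t_c(M)\ge\delta$, then $M$ contains $\G(m-1,q,c)$.
\end{theorem}

\subsection*{The extremal function}

Let $B=V\del M$ have density $\beta\le q^{1-c}$ in $V$, and let
$b(v)=|B\cap(B+v)|/|V|$. Choose $x_1,\dots,x_c$ in turn. If $X$ is the span of
the first $j$ of them, then the next must avoid $B+X$, which has density at
most $q^j\beta$. For $j\ge1$ this density is even at most $q^j\beta-b(x_1)$.
Since $\prod_{i\ge1}(1-2^{-i})>\frac14$, we obtain
\begin{equation}\label{greedy}
4t_c(M)\ge1-q^{c-1}\beta,\quad\text{and}\quad
4t_c(M)\ge\bE_v1_M(v)b(v)\ \text{ if }c\ge2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{quant}]
Suppose that $M$ has at least $(1-q^{1-c}+\epsilon)|\PG(n-1,q)|$ points and
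that $q^{-n}\le\epsilon/2$. Then $\beta\le q^{1-c}-\epsilon/2$, so
$t_c(M)\ge\epsilon/8$ by~\eqref{greedy}. Now apply Theorem~\ref{embed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
We may assume that $c\ge2$. Let $F$ be a subspace of codimension $c-1$. Any
copy of $H$ meets $F$ in a set containing a member of $\cD(H)$. So we get the
lower bound by adding to $V\del F$ a largest geometry in $F$ that contains no
member of $\cD(H)$.

Now let $M$ be extremal, so that $\beta\le q^{1-c}$, and put
$\delta=q^{-3m}/400$. Theorem~\ref{embed} and~\eqref{range} give
$t_c(M)<\delta$. By~\eqref{greedy} we have $\beta\ge(1-4\delta)q^{1-c}$ and,
as $\bE_vb(v)=\beta^2$,
$$\bE_{v\in B}\,b(v)\ge(1-\kappa)\beta,\quad\text{where}\quad
\kappa=4\delta/\beta^2\le q^{-m-2}/25.$$
Let $B'=\{v\in B:b(v)\ge0.95\beta\}$ and $F=\{v\in V:b(v)\ge0.9\beta\}$.
Markov's inequality gives $|B\del B'|\le20\kappa|B|$.

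The function $\beta-b(v)$ is subadditive and invariant under nonzero scalars.
If $v\in F-F$, then $b(v)\ge0.8\beta$. So $B'$ meets $B'+v$, whence
$v\in B'-B'\subseteq F$. Thus $F$ is a subspace. Its density is at least
$0.95\beta$ because $B'\subseteq F$, and at most $\beta/0.9$ because
$\bE_vb(v)=\beta^2$. Hence $F$ has codimension $c-1$, and
$|B\del F|\le20\kappa|F|<q^{-m}|F|$.

Suppose that $M\cap F$ contains $H\cap F'$, where $F'$ is a rank-$(m-c+1)$
flat of the span of $H$. Extend the embedding to an injective linear map
$F'\to F$. Fix a basis of a complement of $F'$ and a basis of $V/F$, and send
the $i$th vector of the first to a random member of the $i$th coset of the
second. The resulting map is injective, and each vector outside $F'$ is sent to
a uniformly random member of a nonzero coset of $F$. By the union bound, some
such map embeds $H$ in $M$, a contradiction. So $M\cap F$ contains no member of
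$\cD(H)$, which gives the upper bound.
\end{proof}

If $H=\G(m-1,q,c)$, then every member of $\cD(H)$ contains $\AG(m-c,q)$, and
one member is equal to it. Theorem~\ref{main} follows by taking complements.

\subsection*{Blow-ups}

A {\em box} in $k$ variables with {\em direction} $U$ is a set $a+U^k$, where
$U$ is a subspace and $a\in V^k$. For $S\subseteq V^c$, let
$\lambda S=\{\lambda x:x\in S\}$. Call $(x,w)\in V^c\times V^{m-c}$ a
{\em blow-up} of $S$ if $\lambda x+\nu w\in\lambda S$ for all nonzero
$\lambda\in\bF_q^c$ and all $\nu\in\bF_q^{m-c}$.

\begin{proposition}\label{binary}
If $q=2$ and $S\subseteq V^c$ has density $\delta>0$, then the blow-ups of $S$
have density at least $(\delta/2)^{K^{m-c}}$, where $K=2^{C^c}$.
\end{proposition}

\begin{proposition}\label{general}
Let $d\ge2$ and $0<\delta\le\frac12$. Let $S$ have density at least $\delta$ in
a box in $c$ variables whose direction has dimension at least
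$d^{\exp(\delta^{-C^m})}$. Then there is a sub-box $P$, with direction $U$ of
dimension at least $d$, such that the blow-ups of $S$ have density at least
$\delta^{q^m}/2$ in $P\times U^{m-c}$.
\end{proposition}

These imply Theorem~\ref{embed}. If $S$ is the set counted by $t_c(M)$, then a
blow-up with linearly independent entries gives a copy of $\G(m-1,q,c)$ in $M$.
A random member of a box in $m$ variables with direction $U$ has dependent
entries with probability less than $q^{m-\dim U}$. So it suffices to take
$\dim U$ large enough that this is below the density of the blow-ups.

\subsection*{The binary case}

Let $q=2$. A {\em skew corner} of $S\subseteq V^c$, with {\em difference} $w$,
is a pair $(x,w)\in S\times V$ such that, for each $i\le c$, some member of $S$
begins with $(x_1,\dots,x_{i-1},x_i+w)$.

\begin{lemma}\label{skew}
If $S\subseteq V^c$ has density at least $\delta>0$ and
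$n\ge16^{4^c}(\log(1/\delta)+c+2)$, then $S$ has a skew corner with nonzero
difference.
\end{lemma}

\begin{proof}
Let $\rho_i=8\cdot16^{-4^{c-i}}$. Then $\rho_0n\ge\log(1/\delta)+c+2$,
$\rho_i\ge4\rho_{i-1}^{1/4}$ and $\rho_c=\frac12$. Regard functions
$V\to\bF_2$ as multilinear polynomials. We prove the following for
$0\le i\le c$.

{\em If $S'\subseteq V^i$ has density at least $2^{i-c}\delta$, then there is a
polynomial $f$ of degree at most $\rho_in$ such that $f(0)=1$ and each $w$ with
$f(w)=1$ is the difference of a skew corner of $S'$.}

The case $i=c$ proves the lemma, since a polynomial of degree less than $n$
takes the value $1$ an even number of times. For $i=0$ take $f=1$.

Let $i\ge1$, $\rho=\rho_{i-1}$ and $\tau=\frac32\rho^{1/4}$. Let $P$ be the set
of $x\in V$ whose fibre $S'_x=\{y:(x,y)\in S'\}$ has density at least
$2^{i-1-c}\delta$. Then $|P|\ge2^{n-c}\delta$. For $x\in P$, induction gives a
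polynomial
$$f_x(w)=\sum_{|\alpha|\le\rho n}a_\alpha(x)w^\alpha$$
for the fibre $S'_x$. By the entropy bound, there are at most
$2^{2\sqrt\rho\,n}$ monomials $w^\alpha$ here. The number $N$ of monomials of
degree greater than $n/2+\tau n$ equals the number of degree less than
$n/2-\tau n$, and $N\le2^{n-2\tau^2n}$ by Hoeffding's inequality.

Consider two subspaces of the space of functions supported on $P$. The first
consists of the functions $h$ of degree at most $n/2+\tau n$. The second
consists of the functions $g$ such that
$$\sum_{x\in P}g(x)a_\alpha(x)x^\beta=0\quad\text{whenever }|\alpha|\le\rho n
\text{ and }|\beta|<n/2-\tau n.$$
The sum of their codimensions is at most
$$N(1+2^{2\sqrt\rho\,n})\le2^{n+1-\frac52\sqrt\rho\,n}\le2^{n+1-\rho_0n}<|P|.$$
So they are not orthogonal, and we can choose $g$ and $h$ with
$\sum_xg(x)h(x)=1$. Define
$$f(w)=\sum_{x\in P}g(x)h(x+w)f_x(w).$$
Then $f(0)=1$. Expand $h(x+w)$ into terms $x^\beta w^\gamma$ with
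$|\beta|+|\gamma|\le n/2+\tau n$. By the choice of $g$, only terms with
$|\gamma|\le2\tau n$ contribute, so $f$ has degree at most
$(2\tau+\rho)n\le\rho_in$. Finally, if $f(w)=1$, then some $x\in P$ has
$x+w\in P$ and $f_x(w)=1$. So $S'_{x+w}$ is nonempty and $S'_x$ has a skew
corner $(y,w)$. Then $((x,y),w)$ is a skew corner of $S'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{binary}]
Let $n'=\lceil16^{4^c}(\log(2/\delta)+c+2)\rceil$ and $V'=\bF_2^{n'}$. Choose
$a\in V^c$ and a linear map $\psi:V'\to V$ uniformly at random, and apply
$\psi$ to tuples entrywise. With probability at least $\delta/2$, the set of
$u\in(V')^c$ with $a+\psi u\in S$ has density at least $\delta/2$. It then has
a skew corner $(u,v)$ with $v\ne0$, and $(a+\psi u,\psi v)$ is a skew corner of
$S$. For each fixed $(u,v)$ with $v\ne0$, the latter pair is uniform in
$V^c\times V$. So the skew corners of $S$ have density at least
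$(\delta/2)2^{-(c+1)n'}\ge(\delta/2)^{K-1}$, for a suitable $K=2^{C^c}$.

Let $S(w)$ be the set of $x$ such that $(x,w)$ is a skew corner of $S$, and let
$S(w_1,\dots,w_j)=S(w_1,\dots,w_{j-1})(w_j)$. By induction and Jensen's
inequality, the average density of $S(w_1,\dots,w_j)$ is at least
$2(\delta/2)^{K^j}$. Another induction on $j$ shows that, if
$x\in S(w_1,\dots,w_j)$ and $w$ is in the span of $w_1,\dots,w_j$, then for
each $i$ some $y\in S$ begins with $(x_1,\dots,x_{i-1},x_i+w)$. If the last
nonzero entry of $\lambda$ is the $i$th, then
$\lambda x+w=\lambda y\in\lambda S$. Now take $j=m-c$.
\end{proof}

\subsection*{The general case}

A {\em row} of a box is obtained by fixing all variables but one. A partial map
on a box is {\em $L$-affine} if, on each row, its graph is covered by the
graphs of $L$ affine maps. This property survives restricting the domain,
fixing a variable, and composing with an additive map. A box in zero variables
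is a single point; it may be given any direction, and every partial map on it
is $L$-affine.

A {\em refinement} of a box $P$ is a random sub-box $P'$ such that a uniform
point of $P'$ is uniformly distributed in $P$. For example, we may choose
uniformly among the sub-boxes with a given direction. A refinement of a
refinement is a refinement.

Let $\Form_t(Z)$ be the space of maps $Z^t\to\bF_p$ that are additive in each
argument. Such a form {\em vanishes on} $Z'$ if it is zero on $(Z')^t$.

\begin{lemma}\label{kill}
There is an integer $A=A(q)$ such that the following holds with
$E_k(L)=2^{L^{A^{k+1}}}$. Let $k\ge0$, $t\ge1$, $d\ge2$ and $L\ge\max(2,k+t)$
be integers. Let $P$ be a box in $k$ variables with direction $U\oplus Z$,
where $\dim U\le d$ and $\dim Z\ge d^{E_k(L)}$. Let $\phi_1,\dots,\phi_r$,
where $r\le d$, be $L$-affine partial maps from $P$ to $\Form_t(Z)$.

Then there are a random $d$-dimensional subspace $Z'\subseteq Z$ and a
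refinement $P'$ with direction $U\oplus Z'$ such that, for uniform $j\in[r]$
and $y\in P'$,
$$\Pr\big(\phi_j(y)\text{ is defined and does not vanish on }Z'\big)\le1/L.$$
\end{lemma}

The idea is to make the linear part in the first variable block triangular. Its
dependence on the other variables is affine only up to errors of low rank, but
a triangular map of low rank is zero on most diagonal blocks. A random diagonal
block therefore falls under the inductive hypothesis.

\begin{proof}
We use induction on $k$. For $k=0$ we build $Z'$ one vector at a time, so that
all the forms vanish on it. The conditions on a new vector, taken from a
complement of the previous ones, are at most $d(ed)^t$ homogeneous equations
over $\bF_p$ of degrees between $1$ and $t$. By Chevalley's Theorem they have a
nonzero solution if $\dim Z\ge d+td(ed)^t$, which holds for large $A$.

Let $k\ge1$. Put
$$\beta=L^{-5},\quad\gamma=\tfrac12(\beta^2/L)^4,\quad
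\rho=\log\tfrac1{\gamma\beta^4},\quad
s=\big\lceil\tfrac{2\rho}{\beta\gamma}\big\rceil,\quad
\tau=\tfrac\beta{9s},\quad\eta=\tau^2.$$
These numbers and their reciprocals are at most $L^C$. Let $L'=L^{A_0}$, where
$A_0=A_0(q)$ is so large that $L'$ exceeds each power of $L$ that arises below.
We always apply the inductive hypothesis with $L'$ in place of $L$. Put
$$E=E_{k-1}(L'),\quad N=(dL')^{E^2},\quad n_s=N^3,\quad n_i=(2n_{i+1})^E.$$
If $A\ge2A_0$, then
$n_0\le N^{3(2E)^s}\le d^{E^{2s+4}}\le d^{E^{L'}}\le\dim Z$.

By translating, assume that $P=V^k$ with $V=U\oplus Z$. Write its points as
$(x,h)$, with $x\in V$ and $h\in V^{k-1}$. For each $j$ and $h$, partition the
domain of $\phi_j(\cdot,h)$ into $L$ possibly empty sets $B_\theta$, indexed by
$\theta=(j,b,h)$ with $b\in[L]$, so that on $B_\theta$ it agrees with an affine
map $\psi_\theta$. Let $\Lambda_\theta$ be the additive part of $\psi_\theta$.
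In the probabilities below, $j$ and $b$ are uniform and $(x,h)$ is uniform in
the current box. Later refinements do not alter the probability of an earlier
event. It suffices to arrange that
\begin{equation}\label{goal}
\Pr\big(x\in B_\theta\text{ and }\phi_j(x,h)\text{ does not vanish on }Z'\big)
\le L^{-2}.
\end{equation}

\smallskip\noindent{\em Step 1: choosing the blocks.}
We construct $N$-dimensional subspaces $U_1,\dots,U_s$ of $Z$. Write $U_0=U$,
$W_i=U_0\oplus\dots\oplus U_i$ and $U_{>i}=U_{i+1}\oplus\dots\oplus U_s$. At
stage $i<s$, the variable $h$ ranges over a box with direction $W_i\oplus Z_i$,
where $\dim Z_i\ge n_i$. Initially the box is $V^{k-1}$ and $Z_0=Z$.

Choose $R$ independent uniform pairs $(x_l,u_l)\in V\times W_i$. For a subgroup
$K$ of $W_i$, let $\pi(\theta,K)$ be the proportion of $(x,u)\in V\times W_i$
with $x,x+u\in B_\theta$ and $u\notin K$. Let $\hat\pi(\theta,K)$ be the same
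proportion among the samples. There are at most $p^{(e(s+1)N)^2}$ subgroups. By
Hoeffding's inequality we can take $R\le L^CN^2$ so that, for each $\theta$,
with probability at least $1-\eta$ we have
$\pi(\theta,K)\le\hat\pi(\theta,K)+\eta$ for all $K$.

Apply the inductive hypothesis, with $W_i$, $Z_i$ and $2n_{i+1}$ in place of
$U$, $Z$ and $d$, to the $2Rr\le N^3$ maps $\phi_j(x_l,\cdot)$ and
$\phi_j(x_l+u_l,\cdot)$, their values restricted to $Z_i$. We obtain
$Z_i'\subseteq Z_i$ and a refinement. Let $K$ be the group of $u\in W_i$ such
that $\Lambda_\theta(u)$ vanishes on $Z_i'$. If the $l$th sample is counted by
$\hat\pi(\theta,K)$, then one of $\phi_j(x_l,h)$ and $\phi_j(x_l+u_l,h)$ is
defined and does not vanish on $Z_i'$. So $\bE\hat\pi(\theta,K)\le2\eta$. As $h$
is independent of the samples, $\bE\pi(\theta,K)\le4\eta$. Choose
$U_{i+1}\oplus Z_{i+1}\subseteq Z_i'$ with $\dim Z_{i+1}=n_{i+1}$, and refine
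to direction $W_{i+1}\oplus Z_{i+1}$.

After the last stage, refine to a box $Q$ with direction $W=W_s$, and let $X$
be a uniform coset of $W$ in $V$. Then $X\times Q$ is a refinement of $P$. For
$0\le i\le s$, let
$$K_i=K_i(\theta)=\{u\in W_i:\Lambda_\theta(u)\text{ vanishes on }U_{>i}\}.$$
These groups increase with $i$. For $i<s$ we have $U_{>i}\subseteq Z_i'$, so
for uniform $u\in W_i$,
\begin{equation}\label{pairs}
\Pr(x,x+u\in B_\theta\text{ and }u\notin K_i)\le4\eta.
\end{equation}

\smallskip\noindent{\em Step 2: a triangular linear part.}
Call $x\in B_\theta$ {\em good} if, for each $i<s$, more than half of
$B_\theta\cap(x+W_i)$ lies in $x+K_i$. If this fails for $i$, then either
$B_\theta$ has density less than $\tau$ in $x+W_i$, or a proportion at least
$\tau/2$ of the $u\in W_i$ have $x+u\in B_\theta$ and $u\notin K_i$.
By~\eqref{pairs}, the probability that $x$ is in $B_\theta$ and is not good is
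at most $s(\tau+8\eta/\tau)=\beta$. Call $\theta$ {\em live} if its good points
have density at least $\beta$ in $X$. Then
\begin{equation}\label{live}
\Pr(x\in B_\theta\text{ and }\theta\text{ is not live})\le2\beta.
\end{equation}

Let $\theta$ be live, and let $Y_i$ be the projection of $K_i$ to $U_i$. Two
good points in the same coset of $W_i$ lie in the same coset of $K_i$. Counting
the good points of $X$ by their components in $U_s,U_{s-1},\dots,U_0$ in turn
gives $\beta|W|\le\prod_i|Y_i|$. Choose a subgroup $\tilde Y_i$ of $K_i$ that
projects bijectively onto $Y_i$, and a complementary subgroup $Y_i^*$ to $Y_i$
in $U_i$. By induction on $i$,
$$W_i=\bigoplus_{l\le i}\tilde Y_l\oplus\bigoplus_{l\le i}Y_l^*.$$
Let $\Lambda'_\theta$ be the additive map on $W$ that equals $\Lambda_\theta$
on $J_\theta=\bigoplus_l\tilde Y_l$ and is zero on $\bigoplus_lY_l^*$. Then
$J_\theta$ has index at most $1/\beta$ in $W$. Moreover $\Lambda'_\theta$ is
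{\em triangular}: for each $i$ and each $u\in W_i$, the form
$\Lambda'_\theta(u)$ vanishes on $U_{>i}$.

\smallskip\noindent{\em Step 3: a diagonal block.}
For $i\in[s]$ and live $\theta$, define $D_i(\theta)\in\Form_{t+1}(U_i)$ by
$$D_i(\theta)(u,z_1,\dots,z_t)=\Lambda'_\theta(u)(z_1,\dots,z_t).$$
Fix $j$ and $b$, so that $\theta$ is determined by $h$, and fix a row $\ell$ of
$Q$. Call an additive quadruple of live points $h_1,\dots,h_4$ of $\ell$
{\em light} if
$\Xi=\Lambda'_{h_1}+\Lambda'_{h_2}-\Lambda'_{h_3}-\Lambda'_{h_4}$ has rank at
most $\rho$ over $\bF_p$.

We claim that each set $I$ of at least $\beta|\ell|$ live points of $\ell$
contains at least $\gamma|\ell|^3$ light quadruples. For $x\in X$, let
$I_x=\{h\in I:x\in B_h\}$. The average density of $I_x$ in $\ell$ is at least
$\beta^2$, and $\phi_j(x,\cdot)$ is affine on a subset of $I_x$ of size at
least $|I_x|/L$. A set of density $\alpha$ contains at least $\alpha^4|\ell|^3$
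additive quadruples. So, on average over $x$, at least $2\gamma|\ell|^3$
quadruples in $I_x$ are respected by $\phi_j(x,\cdot)$. Hence, for at least
$\gamma|\ell|^3$ quadruples in $I$, the affine map
$\psi_{h_1}+\psi_{h_2}-\psi_{h_3}-\psi_{h_4}$ is zero on a proportion at least
$\gamma$ of $X$. The kernel of its additive part then has index at most
$1/\gamma$ in $W$. So the kernel of $\Xi$ has index at most
$1/(\gamma\beta^4)$, which proves the claim.

A light quadruple is respected by $D_i$ for all but at most $\rho$ values of
$i$. Indeed, for each exceptional $i$ choose $u_i\in U_i$ such that $\Xi(u_i)$
does not vanish on $U_i$. Since $\Xi$ is triangular, the forms $\Xi(u_i)$ are
linearly independent.

Now choose one $i\in[s]$ uniformly at random, to be used for all $j$, $b$ and
$\ell$. For each such triple, with probability at least
$1-2\rho/(s\gamma)\ge1-\beta$, all but $\gamma|\ell|^3/2$ of the light
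quadruples are respected by $D_i$. In that case Theorem~\ref{pfr} covers $D_i$
on $\ell$ by $L'$ affine maps, after we delete at most $\beta|\ell|$ points.
Otherwise we delete the whole row. Doing this for each of the $k-1$ variables
makes all $rL$ maps $D_i(j,b,\cdot)$ $L'$-affine, and
\begin{equation}\label{deleted}
\Pr(\theta\text{ is deleted})\le2(k-1)\beta.
\end{equation}

\smallskip\noindent{\em Step 4: conclusion.}
Refine $Q$ to direction $U\oplus U_i$. Apply the inductive hypothesis, with
$t+1$ and $(dL')^E$ in place of $t$ and $d$, to the maps $D_i(j,b,\cdot)$. We
obtain a subspace $Z^*\subseteq U_i$ of dimension $(dL')^E$ and a box $Q^*$.
Outside a further event of probability at most $\beta$, if $\theta$ is live and
not deleted then $D_i(\theta)$ vanishes on $Z^*$. Together with triangularity,
this gives that
\begin{equation}\label{linear}
\Lambda'_\theta(u)\text{ vanishes on }Z^*\text{ for all }u\in U\oplus Z^*.
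\end{equation}

Let $X^*$ be a uniform coset of $U\oplus Z^*$ in $X$, and choose $\beta^{-2}$
independent uniform points $x_l\in X^*$. Apply the inductive hypothesis on
$Q^*$, with $dL'$ in place of $d$, to the maps $\phi_j(x_l,\cdot)$, their
values restricted to $Z^*$. After a further refinement we have a
$d$-dimensional subspace $Z'\subseteq Z^*$ and a box $Q'$ with direction
$U\oplus Z'$. Except with probability $\beta^{-2}/L'\le\beta$, all those
$\phi_j(x_l,h)$ that are defined vanish on $Z'$. Let $X'$ be a uniform coset of
$U\oplus Z'$ in $X^*$, and let $P'=X'\times Q'$.

For live $\theta$, the cosets of $J_\theta$ split $B_\theta\cap X^*$ into at
most $1/\beta$ classes. Given $X^*$ and $Q^*$, the variables $x$, $h$ and $x_l$
are independent. Since $y(1-y)^{\beta^{-2}}\le\beta^2$ for $y\in[0,1]$, the
probability that $x$ lies in a class containing no $x_l$ is at most $\beta$. If
$x$ and $x_l$ lie in the same class, then
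$$\phi_j(x,h)=\phi_j(x_l,h)+\Lambda'_\theta(x-x_l).$$
By~\eqref{linear}, this vanishes on $Z'$ outside the exceptional events.
Including~\eqref{live} and~\eqref{deleted}, these events have total probability
at most $(2k+3)\beta\le L^{-2}$. This proves~\eqref{goal}.
\end{proof}

We deduce a local inverse theorem for the Gowers norms.

\begin{lemma}\label{inverse}
Let $k\ge1$, $d\ge2$ and $0<\delta\le\frac12$, and suppose that
$\dim V\ge d^{\exp(\delta^{-C^k})}$. If $f:V\to[-1,1]$ has mean zero and
$\|f\|_k\ge\delta$, then $f$ has mean at least $\delta^{C^k}$ on a coset of some
$d$-dimensional subspace.
\end{lemma}

\begin{proof}
We first show how to lower the order by one. Let $f:V\to[-1,1]$ be any function
with $\|f\|_{k+1}^{2^{k+1}}\ge\alpha$, where $0<\alpha\le\frac12$, and let
$\dim V\ge d^{\exp(\alpha^{-C^k})}$. We claim that some $d$-dimensional
subspace $U$ satisfies
\begin{equation}\label{lower}
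\bE_y\,\big\|f|_{y+U}\big\|_k^{2^k}\ge\alpha^2/16.
\end{equation}
Index the characters of $V$ by $\Form_1(V)$. For $h\in V^{k-1}$ we have
$\bE_h\sum_\xi|\widehat{\Delta_hf}(\xi)|^4\ge\alpha$. So, on a set of $h$ of
density at least $\alpha/2$, we can choose $\phi(h)$ with
$|\widehat{\Delta_hf}(\phi(h))|^2\ge\alpha/2$.

The next step is Gowers' argument. On a row with variable $y$ we have
$\Delta_hf=\Delta_yg$ for a fixed $g:V\to[-1,1]$. Let $I$ be a subset of the
domain of $\phi$ with density at least $\alpha/4k$ in this row, and put
$F_z(y)=1_I(y)\exp(2\pi i\phi(y)(z)/p)$. Then
$$\frac{\alpha^2}{8k}\le\bE_{z,x,y}\,\Delta_zg(x)\Delta_zg(x+y)F_z(y)
\le\bE_z\max_\xi|\widehat{F_z}(\xi)|
\le\Big(\bE_z\sum_\xi|\widehat{F_z}(\xi)|^4\Big)^{1/4}.$$
The expression in the last bracket is $|V|^{-3}$ times the number of quadruples
in $I$ respected by $\phi$. Applying Theorem~\ref{pfr} on every row, we find
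that $\phi$ is $L$-affine on a set of density at least $\alpha/4$, for an
integer $L$ with $8k/\alpha\le L\le(2k/\alpha)^C$.

Lemma~\ref{kill}, with $r=t=1$ and $Z=V$, now gives a box $a+U^{k-1}$ with
$\dim U=d$ in which $\phi(h)$ is defined and vanishes on $U$ for a proportion
at least $\alpha/8$ of the $h$. The average $\bE_{x\in V,u\in U}
\Delta_u\Delta_hf(x)$ is the sum of $|\widehat{\Delta_hf}(\xi)|^2$ over the
$\xi$ vanishing on $U$. Therefore
$$\bE_{x\in V,\,u\in U,\,h\in a+U^{k-1}}\,\Delta_u\Delta_hf(x)\ge\alpha^2/16.$$
For $x$ in a fixed coset of $U$, the average is a Gowers inner product of
restrictions of $f$ to $2^k$ cosets of $U$, each of which is uniform when the
coset of $x$ is. The Gowers-Cauchy-Schwarz and H\"older inequalities
give~\eqref{lower}.

Now let $f$ be as in the lemma. Suppose that a refinement $Y$ of $V$ satisfies
$\bE\|f|_Y\|_{j+1}^{2^{j+1}}\ge\alpha$. With probability at least $\alpha/2$ we
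may apply~\eqref{lower} to $f|_Y$ with $\alpha/2$. Refining the other cosets
arbitrarily, we get a refinement $Y'$ with
$\bE\|f|_{Y'}\|_j^{2^j}\ge\alpha^3/128\ge\alpha^{10}$. Start with $Y=V$ and
$\alpha=\delta^{2^k}$, and do this $k-1$ times. The hypothesis on $\dim V$
allows us to finish with cosets of dimension $d$. The mean $\mu$ of $f$ on the
final coset satisfies $\bE\mu^2\ge\delta^{20^k}$ and $\bE\mu=0$, so
$\mu\ge\delta^{20^k}/2$ for some outcome.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{general}]
Let $k=(m-1)(q-1)+1$ and $\zeta=\delta^{q^m}/2q^m$. Suppose that $S$ has
density $\sigma\ge\delta$ in a box $P=a+U^c$. For $\lambda\ne0$ and
$y\in\lambda a+U$, let $\mu_\lambda(y)$ be the density of $S$ in
$\{x\in P:\lambda x=y\}$. Then $\mu_\lambda$ takes values in $[0,1]$, has mean
$\sigma$, and is supported on $\lambda S$.

If $\|\mu_\lambda-\sigma\|_k\ge\zeta$ for some $\lambda$, then
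Lemma~\ref{inverse} gives a coset $y+U'$ on which $\mu_\lambda$ has mean at
least $\sigma+\zeta^{C^k}$. The set $\{x\in P:\lambda x\in y+U'\}$ is a disjoint
union of boxes with direction $U'$, so $S$ has at least this density in one of
them. Replace $P$ by that box and repeat. There are at most $\zeta^{-C^k}$
steps, each taking a root of order at most $\exp(\zeta^{-C^k})$ of the
dimension. Since $\zeta^{-C^k}\le\delta^{-C^m}$ for a larger $C$ on the right,
we can finish with $\dim U\ge d$ and $\|\mu_\lambda-\sigma\|_k<\zeta$ for all
$\lambda\neq0$.

Let $\lambda$ range over representatives of the points of $\PG(c-1,q)$, and
$\nu$ over $\bF_q^{m-c}$. The pairs $(\lambda,\nu)$ represent $N\le q^m$
distinct points of $\PG(m-1,q)$. We claim that
$$\bE_{x\in P,\,w\in U^{m-c}}\prod_{\lambda,\nu}\mu_\lambda(\lambda x+\nu w)
\ge\sigma^N-N\zeta\ge\delta^{q^m}/2.$$
This suffices, since the product is at most $1$ and is positive only on
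blow-ups. By telescoping, it is enough to bound by $\zeta$ the absolute value
of an average in which one factor is $\mu_\lambda-\sigma$ and the others are
bounded by $1$.

Choose coordinates on $\bF_q^m$ in which the distinguished pair is
$(1,0,\dots,0)$. The $k$ hyperplanes $v_1=0$ and $v_j=\alpha v_1$, for $j\ge2$
and $\alpha\ne0$, miss this point and cover all others. For the $i$th
hyperplane choose $z_i\in\bF_q^m$ that is orthogonal to it and has inner
product $1$ with the distinguished pair. Add $\sum_iz_i\otimes u_i$ to $(x,w)$,
with independent uniform $u_1,\dots,u_k\in U$. The argument of the distinguished
factor increases by $u_1+\dots+u_k$, and every other factor is independent of
some $u_i$. Applying the Cauchy-Schwarz inequality $k$ times bounds the average
by $\|\mu_\lambda-\sigma\|_k$.
\end{proof}

This completes the proof of Theorem~\ref{embed}.

\subsection*{Colourings}

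\begin{proof}[Proof of Corollary~\ref{ramsey}]
Give each nonzero vector the colour of its point, and give $0$ any colour. Let
$s=r(t-1)+1$. For $c=1,\dots,s$ we construct a colour $\chi_c$ and a set $S_c$
of density at least $\delta_c$ in a box in $c$ variables. We require that every
member of $\lambda S_c$ has colour $\chi_i$, where $i$ is the first index with
$\lambda_i\ne0$.

Let $S_1$ be a largest colour class, with $\delta_1=1/r$. Given $S_c$, apply
Proposition~\ref{binary} or~\ref{general} with $m=c+1$. Let $\chi_{c+1}$ be the
most frequent colour of $w$ among the resulting blow-ups $(x,w)$, and let
$S_{c+1}$ consist of those in which $w$ has this colour. If $S_s$ has a member
with linearly independent entries, then $t$ of these entries have the same
colour $\chi_i$, and they span a monochromatic flat.

For $q=2$, the box is always $V^c$ and
$\delta_{c+1}=(\delta_c/2)^{2^{C^c}}/r$. So $\log(1/\delta_s)\le2^{C^s}$, and
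$n\ge s+\log(1/\delta_s)$ suffices. In general
$\delta_{c+1}=\delta_c^{q^{c+1}}/2r$, so $1/\delta_s\le T_2(Cs^2)$. We need the
last direction to have dimension $d=\lceil s+\log(1/\delta_s)\rceil$, and
$n\ge d^{\exp(s\delta_s^{-C^s})}$ suffices. This is at most $T_4(Cs^2)$.
\end{proof}

We finish by comparing the bounds with the truth. Let $q=2$ and
$1\le n\le2^{m-c-3}/m$, and delete each point of $\PG(n-1,2)$ independently
with probability $2^{-c-1}$. With probability at least $\frac12$, a proportion
at most $2^{-c}$ is deleted. The expected number of surviving copies of
$\G(m-1,2,c)$ is at most $2^{nm}\exp(-2^{m-c-2})<\frac12$. So
$R(m,2,c,\epsilon)\ge2^{m-c-3}/m$ for $\epsilon\le2^{-c}$ and large $m$, and
Theorem~\ref{quant} gives
$$R(m,2,c,\epsilon)=2^{\Theta(m)}$$
for each fixed $c$ and each fixed $\epsilon\le2^{-c}$. Adding one point to
$\G(n-1,2,c-1)$ shows that the factor $\log(2/\epsilon)$ is also needed.

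We have not determined the constant in the exponent, and for $q>2$ our bounds
on $n$ are probably far from optimal. One would like to prove that
$R(m,q,c,\epsilon)\le2^{O_{q,c}(m)}\log(2/\epsilon)$ for every $q$. Already for
$c=1$ this asks for a power saving in the Furstenberg-Katznelson Theorem, which
to our knowledge is open for $q>3$ (see~[\ref{fy}]). By Theorem~\ref{main}, any
improvement in the error term for affine geometries carries over to every
critical exponent.

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}%
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bk}
A. Bishnoi, G. Kucheriya,
Multicolor vector space Ramsey numbers over the binary field,
arXiv:2607.17263.

\item\label{be}
B. Bollob\'as, P. Erd\H os,
On the structure of edge graphs,
Bull. London Math. Soc. 5 (1973) 317-321.

\item\label{bq}
J.E. Bonin, H. Qin,
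Size functions of subgeometry-closed classes of representable combinatorial
geometries, Discrete Math. 224 (2000) 37-60.

\item\label{bb}
R.C. Bose, R.C. Burton,
A characterization of flat spaces in a finite geometry and the uniqueness of
the Hamming and the MacDonald codes, J. Combin. Theory 1 (1966) 96-104.

\item\label{brauer}
R. Brauer,
A note on systems of homogeneous algebraic equations,
Bull. Amer. Math. Soc. 51 (1945) 749-755.

\item\label{clp}
E. Croot, V.F. Lev, P.P. Pach,
Progression-free sets in $\mathbb Z_4^n$ are exponentially small,
Ann. of Math. 185 (2017) 331-337.

\item\label{fp}
J. Fox, H.T. Pham,
Popular progression differences in vector spaces II,
Discrete Anal. (2019), Paper 16.

\item\label{fy}
B. Frederickson, L. Yepremyan,
Vector space Ramsey numbers and weakly Sidorenko affine configurations,
arXiv:2308.13489.

\item\label{fur}
H. Furstenberg, Y. Katznelson,
An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory,
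J. Analyse Math. 45 (1985) 117-168.

\item\label{gn}
J. Geelen, P. Nelson,
An analogue of the Erd\H os-Stone theorem for finite geometries,
Combinatorica 35 (2015) 209-214.

\item\label{gowers}
W.T. Gowers,
A new proof of Szemer\'edi's theorem,
Geom. Funct. Anal. 11 (2001) 465-588.

\item\label{ggmt}
W.T. Gowers, B. Green, F. Manners, T. Tao,
Marton's conjecture in abelian groups with bounded torsion,
arXiv:2404.02244.

\item\label{gm}
W.T. Gowers, L. Mili\'cevi\'c,
An inverse theorem for Freiman multi-homomorphisms,
arXiv:2002.11667.

\item\label{llnn}
H. Liu, S. Luo, P. Nelson, K. Nomoto,
Stability and exact Tur\'an numbers for matroids,
J. Combin. Theory Ser. B 143 (2020) 29-41.

\item\label{mil}
L. Mili\'cevi\'c,
A quasipolynomial inverse theorem for the $\mathsf U^k(\bF_p^n)$ norm in the
high characteristic, arXiv:2609.33733.

\item\label{pz}
C. Pohoata, D. Zakharov,
On skew corner-free sets,
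arXiv:2401.17507.

\item\label{pratt}
K. Pratt,
On generalized corners and matrix multiplication,
arXiv:2309.03878.

\item\label{sanders}
T. Sanders,
Bootstrapping partition regularity of linear systems,
Proc. Edinb. Math. Soc. 63 (2020) 630-653.

\item\label{shelah}
S. Shelah,
HJ numbers revisited,
arXiv:2607.14732.

\item\label{tv}
T. Tao, V. Vu,
Additive Combinatorics,
Cambridge University Press, Cambridge, 2006.

\end{list}

\end{document}
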